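\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\str}{\Gamma^*}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\title[Points with positive ACF limit]{An elementary proof of rectifiability and uniqueness of blowups at points with positive Alt-Caffarelli-Friedman limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two nonnegative subharmonic functions with disjoint positivity sets, Allen, Kriventsov, and Neumayer proved that the Alt-Caffarelli-Friedman functional has a positive limit only on an $\cH^{n-1}$-rectifiable set, and that blowups are unique almost everywhere on this set. We give a short proof of both results, and of the accompanying covering estimate, from textbook facts about subharmonic functions and differentiation of measures. The idea is to make one of the functions Lipschitz by a sup-convolution. The divergence of its stress-energy tensor then has a density with respect to its Laplacian, and this density determines the blowup.
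\end{abstract}

\maketitle

\section{Introduction}

A set that is close to a hyperplane at every small scale need not be rectifiable, because the hyperplanes may keep turning as the scale decreases. One way to control the turning is to prove that the deviations from flatness are square summable, as in the theory of Naber and Valtorta \cite{NV}. An older way, used by De Giorgi for sets of finite perimeter, is to recognize the normal vector as the derivative of one measure with respect to another. Allen, Kriventsov, and Neumayer \cite{AKN} took the first route to study the interface between two subharmonic functions. In this paper we obtain their results by the second.

Let $n\ge2$. We call a pair of continuous functions $u,v:B_R\to[0,\infty)$ \emph{admissible} in $B_R=B_R(0)\subset\R^n$ if
\[
\Delta u\ge0\ \text{ in }\{u>0\},\qquad \Delta v\ge 0\ \text{ in }\{v>0\},\qquad uv=0\ \text{ in }B_R .
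\]
The Alt-Caffarelli-Friedman (ACF) functional of the pair is
\[
J_x(r)=\left(\frac1{r^2}\int_{B_r(x)}\frac{|\na u|^2}{|y-x|^{n-2}}\,dy\right)\left(\frac1{r^2}\int_{B_r(x)}\frac{|\na v|^2}{|y-x|^{n-2}}\,dy\right).
\]
It is nondecreasing in $r$ by \cite{ACF}, so it has a limit $J_x(0^+)$ as $r\to0$. Set
\[
\str=\{x: J_x(0^+)>0\}.
\]
A set is $\cH^{n-1}$-\emph{rectifiable} if countably many Lipschitz images of $\R^{n-1}$ cover it up to an $\cH^{n-1}$-null set. We write $f^{x,r}(z)=f(x+rz)/r$ for the rescalings of a function $f$. The two main theorems of \cite{AKN} are as follows.

\begin{theorem}[Rectifiability]\label{t:rect}
If $u,v$ are admissible in $B_{10}$, then $\str\cap B_1$ is $\cH^{n-1}$-rectifiable.
\end{theorem}

\begin{theorem}[Uniqueness of blowups]\label{t:unique}
Let $u,v$ be admissible in $B_{10}$. To $\cH^{n-1}$-a.e.\ $x\in\str\cap B_1$ there correspond $a,b>0$ and $\nu\in\mathbb S^{n-1}$ such that, as $r\to0$,
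\[
u^{x,r}\to a\,(z\cdot\nu)^+\quad\text{and}\quad v^{x,r}\to b\,(z\cdot\nu)^-\qquad\text{strongly in }W^{1,2}_\loc(\R^n).
\]
The slopes satisfy $J_x(0^+)=c_*a^2b^2$, where $c_*=(n\omega_n/4)^2$ and $\omega_n=|B_1|$.
\end{theorem}

The last identity is printed as $ab=c_*J_x(0^+)$ in \cite[Theorem 1.2]{AKN}. The form above is the one consistent with homogeneity, and it agrees with \cite[Corollary 3.6]{AKN}. The exceptional set in Theorem~\ref{t:unique} cannot be dropped, as the spiral constructed in \cite{AK} shows.

\subsection{Discussion of the proofs}
We prove uniqueness first and deduce rectifiability from it. There are three steps.

First, we differentiate $\Delta u$ with respect to $\Delta u+\Delta v$. At almost every point of $\str$, a fixed linear combination of the blowups of $u$ and $v$ is then harmonic with linear growth. By Liouville's theorem, each blowup of $u$ is $(p\cdot z)^+$ for a vector $p\ne0$, which at this stage may depend on the sequence of scales.

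Second, suppose that $u$ is Lipschitz. The identity
\[
\Div\big(2\na u\otimes\na u-|\na u|^2I\big)=2\na u\,\Delta u
\]
holds for the mollifications of $u$. Its right side has no meaning for $u$ itself, since $\Delta u$ charges the set where $\na u$ jumps. It does show, however, that the left side equals $g\,\Delta u$ for some bounded vector field $g$. Blowing up at a Lebesgue point of $g$ gives $p=g(x)$, so $p$ does not depend on the scales.

Third, we remove the Lipschitz assumption. The sup-convolution of $u$ with a steep cone is Lipschitz and subharmonic, and it has the same truncated linear blowups as $u$ wherever $u$ grows with at most half the slope of the cone. Its first-order expansion confines these points to countably many Lipschitz graphs.

Neither the monotonicity of $J$ nor its case of equality enters this argument. All that is used about a point $x\in\str$ is that $\liminf_{r\to0}J_x(r)>0$.

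\subsection{Quantitative estimates}
The proofs in \cite{AKN} pass through a covering estimate for the sets
\[
\str_\e=\{x:J_x(0^+)\ge\e\},\qquad \str_{\e,r}=\{x\in\str:J_x(r)\ge\e\}.
\]
We do not need this estimate, but it too has a short proof, which makes the dependence of the constant explicit.

\begin{theorem}\label{t:est}
Let $u,v$ be admissible in $B_8$, let $\e>0$, and put $C_0=C(n)\big(1+(J_0(4)/\e)^{1/4}\big)$ for a suitable dimensional constant $C(n)$. For each $r\in(0,1]$, the set $\str_{\e,r}\cap B_2$ can be covered by at most $C_0r^{1-n}$ balls of radius $r$. Moreover,
\[
|B_r(\str_{\e,r})\cap B_1|\le C_0\,r\qquad\text{and}\qquad\cH^{n-1}(\str_\e\cap B_1)\le C_0,
\]
where $B_r(E)$ is the $r$-neighborhood of $E$.
\end{theorem}

\section{Earlier Work and Further Connections}

This section compares our argument with the other proofs known to us and records the origin of its ingredients.

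\subsection{Other routes to rectifiability}
The original proof \cite{AKN} combines the Reifenberg theorems of \cite{NV} with a sharp remainder term for the ACF formula \cite{AKNfk}, which rests on a quantitative Faber-Krahn inequality on the sphere. Theorem~\ref{t:rect} can also be deduced from the work of Fleschler, Tolsa, and Villa. Their quantitative Friedland-Hayman inequality \cite{FTV1} makes a geometric square function finite on $\str$, and their higher-dimensional version of Carleson's $\e^2$ conjecture \cite{FTV2} then gives rectifiability. None of these results is used here, and neither is Preiss's density theorem or any theorem on singular integrals.

\subsection{Sources of the ingredients}
Our first step comes from the two-phase problem for harmonic measure. Kenig, Preiss, and Toro \cite{KPT} obtained harmonic blowups at Lebesgue points of the density of one harmonic measure with respect to another. The version based on $L^2$ compactness is due to Tolsa and Volberg \cite{TV}. It was used by Azzam, Mourgoglou, Tolsa, and Volberg \cite{AMTV}, who go on to prove rectifiability by means of Riesz transforms. For Green functions satisfying a doubling condition, an estimate like Lemma~\ref{l:product} appears in \cite[Section 3]{AMTV}. Densities of $\Delta u$ and $\Delta v$ are also used in \cite{AKN}, to identify the slopes once rectifiability is known, and the first half of Lemma~\ref{l:conv} is a version of \cite[Lemma 3.5]{AKN}.

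The second step is modeled on De Giorgi's structure theorem (see \cite[Section 3.5]{AFP}), and the stress-energy identity is the classical one behind the Rellich and Pohozaev formulas. The field $g$ is analogous to the weak limits of singular integrals constructed by Mattila and Verdera \cite{MV}. Sup-convolution is a standard regularization of subsolutions. The final cone argument is classical as well; see Del Nin \cite{DN} for a general form of the principle that unique nonconstant blowups imply rectifiability. What we believe to be new is the use of sup-convolution together with the stress-energy tensor to determine the blowup.

\section{Preliminaries}

Section~\ref{s:basics} lists the classical facts about subharmonic functions that we need. Sections~\ref{s:diff} and~\ref{s:conv} each contain one standard lemma.

\subsection{Notation and basics}\label{s:basics}
The letter $C$ denotes a constant depending only on $n$. For $p\in\R^n$ we set
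\[
\ell_p(z)=(p\cdot z)^+.
\]
Each member of an admissible pair is subharmonic in the whole ball, because the sub-mean value inequality is trivial at its zeros.

Let $f\ge0$ be continuous and subharmonic. Then $\Delta f$ is a Radon measure, and mollification shows that $f\in W^{1,2}_\loc$ with
\begin{equation}\label{e:square}
\Delta(f^2)\ge2|\na f|^2 .
\end{equation}
For balls compactly contained in the domain, Jensen's formula and the sub-mean value inequality (see \cite{HK}) give
\begin{gather}
\fint_{\partial B_r(x)}f=f(x)+\frac1{n\omega_n}\int_0^r\frac{\Delta f(B_s(x))}{s^{n-1}}\,ds,\label{e:jensen}\\
\sup_{B_{2r}(x)}f\le3^n\fint_{B_{3r}(x)}f\le 3^n\fint_{\partial B_{3r}(x)}f.\label{e:sup}
\end{gather}
Apply \eqref{e:jensen} to $f^2$ on $B_{2r}(x)$. By \eqref{e:square}, Fubini's theorem, and $\int_t^{2t}s^{1-n}ds\ge2^{1-n}t^{2-n}$, we get
\begin{equation}\label{e:cacc}
\int_{B_r(x)}\frac{|\na f|^2}{|y-x|^{n-2}}\,dy\le C\sup_{B_{2r}(x)}f^2 .
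\end{equation}
In particular, a locally uniformly bounded sequence of such functions is bounded in $W^{1,2}_\loc$, hence precompact in $L^2_\loc$. For an admissible pair, \eqref{e:sup} and \eqref{e:cacc} yield
\begin{equation}\label{e:JL1}
J_x(r)^{1/2}\le C\,\|u^{x,r}\|_{L^1(B_3)}\,\|v^{x,r}\|_{L^1(B_3)} .
\end{equation}
Finally, for $\phi\in C^\infty_c(\R^n)$ put $\phi_{x,r}(y)=\phi((y-x)/r)$. For small $r$, a change of variables gives
\begin{equation}\label{e:scale}
\int f^{x,r}\,\Delta\phi\,dz=r^{1-n}\int\phi_{x,r}\,d(\Delta f).
\end{equation}

\subsection{Differentiation of measures}\label{s:diff}
The next lemma is the Lebesgue differentiation theorem, with the exceptional set measured by $\cH^{n-1}$.

\begin{lemma}\label{l:diff}
Let $\sigma$ be a Radon measure on an open set $\Omega\subset\R^n$, and let $g:\Omega\to\R^m$ be bounded and Borel. Then for $\cH^{n-1}$-a.e.\ $x\in\Omega$, as $r\to0$,
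\begin{equation}\label{e:diff}
\sigma(B_r(x))=O(r^{n-1})\qquad\text{and}\qquad\int_{B_r(x)}|g-g(x)|\,d\sigma=o(r^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta(x)=\limsup_{r\to0}r^{1-n}\sigma(B_r(x))$. We use two consequences of the covering theorems. First, $\cH^{n-1}(A)\le C\sigma(A)/t$ whenever $\Theta\ge t>0$ on the Borel set $A$ \cite[Theorem 2.56]{AFP}. Second, $\fint_{B_r(x)}|g-g(x)|\,d\sigma\to0$ for all $x$ outside a Borel set $Z$ with $\sigma(Z)=0$ \cite[Corollary 2.23]{AFP}. By the first fact, $\{\Theta=\infty\}$ and $Z\cap\{\Theta>0\}$ are $\cH^{n-1}$-null. At any other point, either $\Theta(x)<\infty$ and $x\notin Z$, or $\Theta(x)=0$. Since $g$ is bounded, \eqref{e:diff} holds in both cases.
\end{proof}

\subsection{Convergence to truncated linear functions}\label{s:conv}
Subharmonicity improves $L^2$ convergence in two ways. The second is a case of Hartogs' lemma.

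\begin{lemma}\label{l:conv}
Let $f_k\ge0$ be continuous and subharmonic in $B_{R_k}$, where $R_k\to\infty$, and suppose that $f_k\to\ell_p$ in $L^2_\loc$. Then $f_k\to\ell_p$ strongly in $W^{1,2}_\loc$, and $(f_k-\ell_p)^+\to0$ locally uniformly.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(\R^n)$. By \eqref{e:square},
\[
2\int\phi\,|\na f_k|^2\le\int f_k^2\,\Delta\phi\ \longrightarrow\ \int\ell_p^2\,\Delta\phi=2\int\phi\,|\na\ell_p|^2 .
\]
So $\na f_k$ is bounded in $L^2_\loc$ and converges weakly to $\na\ell_p$. Expanding the square now gives $\int\phi\,|\na f_k-\na\ell_p|^2\to0$. Next, for $z\in B_R$ and $0<\delta<1$,
\[
f_k(z)\le\fint_{B_\delta(z)}f_k\le\ell_p(z)+|p|\delta+|B_\delta|^{-1}\|f_k-\ell_p\|_{L^1(B_{R+1})}.
\]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The Shape of Blowups}

In this section and the next, $u,v$ are admissible in $B_{10}$. Our goal here is to describe their blowups up to one unknown vector.

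\begin{proposition}\label{p:shape}
The following hold for $\cH^{n-1}$-a.e.\ $x\in\str$.
\begin{enumerate}
\item $u(y)+v(y)=O(|y-x|)$ as $y\to x$.
\item There is $\lambda=\lambda(x)>0$ such that every sequence $r_k\to0$ has a subsequence along which $u^{x,r_k}\to\ell_p$ and $v^{x,r_k}\to\ell_{-\lambda p}$ in $L^2_\loc$ for some $p\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu=\Delta u+\Delta v$, and write $\Delta u=\theta\mu$ and $\Delta v=(1-\theta)\mu$ with a Borel function $0\le\theta\le1$. By Lemma~\ref{l:diff}, it suffices to consider $x\in\str$ at which \eqref{e:diff} holds for $\mu$ and $\theta$. We have $u(x)=v(x)=0$, since otherwise one of the two functions would vanish near $x$. Thus (1) follows from \eqref{e:jensen} and \eqref{e:sup} applied to $u+v$.

By (1), the rescalings are locally uniformly bounded, so along a subsequence $u^{x,r_k}\to U$ and $v^{x,r_k}\to V$ in $L^2_\loc$. The limits are nonnegative, are bounded by a multiple of $|z|$, and satisfy $UV=0$. Neither is identically zero, by \eqref{e:JL1} and $J_x(0^+)>0$.

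Put $t=\theta(x)$, so that $(1-t)\Delta u-t\Delta v=(\theta-t)\mu$. For $\phi\in C_c^\infty(\R^n)$, \eqref{e:scale} and \eqref{e:diff} give
\[
\int\big((1-t)U-tV\big)\Delta\phi=\lim_{k\to\infty}r_k^{1-n}\int\phi_{x,r_k}\,(\theta-t)\,d\mu=0 .
\]
By Liouville's theorem, $(1-t)U-tV=q\cdot z$ for some $q\in\R^n$. Taking positive and negative parts,
\[
(1-t)U=\ell_q,\qquad tV=\ell_{-q}.
\]
At least one of the left sides is not identically zero, so $q\ne0$. This in turn forces $0<t<1$. Hence (2) holds with $p=q/(1-t)$ and $\lambda=(1-t)/t$.
\end{proof}

\section{Uniqueness of Blowups and Rectifiability}

We now show that the vector $p$ in Proposition~\ref{p:shape} is independent of the sequence. Section~\ref{s:stress} treats Lipschitz functions, Section~\ref{s:supconv} reduces to that case, and Section~\ref{s:proofs} proves Theorems~\ref{t:rect} and~\ref{t:unique}.

\subsection{The stress-energy tensor}\label{s:stress}
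The following proposition is the heart of the argument.

\begin{proposition}\label{p:stress}
Let $w\ge0$ be Lipschitz and subharmonic in $B_1$. There is a map $g:B_1\to\R^n$ with the following property at $\cH^{n-1}$-a.e.\ $x\in B_1$: if $w^{x,r_k}\to\ell_p$ in $L^2_\loc$ for some $r_k\to0$ and $p\ne0$, then $p=g(x)$.
\end{proposition}

\begin{proof}
Let $\sigma=\Delta w$ and $T(\xi)=2\xi\otimes\xi-|\xi|^2I$. The mollifications $w_\delta$ of $w$ satisfy
\[
\Div T(\na w_\delta)=2\na w_\delta\,\Delta w_\delta,\qquad |\na w_\delta|\le \operatorname{Lip}(w),\qquad \Delta w_\delta\ge0 .
\]
Test the identity with $\phi\in C^\infty_c(B_1)$ and let $\delta\to0$. Since $\na w_\delta\to\na w$ in $L^2_\loc$ and $\Delta w_\delta\rightharpoonup\sigma$ as measures,
\[
\left|\int T(\na w)\na\phi\right|\le2\operatorname{Lip}(w)\int|\phi|\,d\sigma .
\]
The dual of $L^1(\sigma)$ is $L^\infty(\sigma)$, so $\Div T(\na w)=g\,\sigma$ for a bounded Borel map $g:B_1\to\R^n$.

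By Lemma~\ref{l:diff}, it suffices to consider $x$ at which \eqref{e:diff} holds for $\sigma$ and $g$. For $\phi\in C_c^\infty(\R^n)$, a change of variables and \eqref{e:scale} give, as $r\to0$,
\[
-\int T(\na w^{x,r})\na\phi=r^{1-n}\int\phi_{x,r}\,g\,d\sigma=g(x)\int w^{x,r}\Delta\phi+o(1).
\]
If $w^{x,r_k}\to\ell_p$ in $L^2_\loc$, then the gradients converge in $L^2_\loc$ by Lemma~\ref{l:conv}. Passing to the limit,
\begin{equation}\label{e:limit}
\Div T(\na\ell_p)=g(x)\,\Delta\ell_p .
\end{equation}
Let $\nu=p/|p|$, and let $m$ be the restriction of $\cH^{n-1}$ to $\nu^\perp$. The gradient of $\ell_p$ is $p$ on $\{z\cdot\nu>0\}$ and $0$ on $\{z\cdot\nu<0\}$. Therefore $\Delta\ell_p=|p|\,m$ and $\Div T(\na\ell_p)=T(p)\nu\,m=p\,|p|\,m$, and \eqref{e:limit} says that $p=g(x)$.
\end{proof}

\subsection{Reduction to Lipschitz functions}\label{s:supconv}
For an integer $L>\max_{\overline B_2}u$, define
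\begin{gather*}
E_L=\big\{x\in B_1: u(\zeta)\le L|\zeta-x|\text{ for all }\zeta\in\overline B_2\big\},\\
w_L(y)=\max_{\zeta\in\overline B_2}\big(u(\zeta)-2L|\zeta-y|\big).
\end{gather*}
The function $w_L$ is $2L$-Lipschitz, and $w_L\ge u\ge0$ on $\overline B_2$.

\begin{lemma}\label{l:supconv}
The function $w=w_L$ is subharmonic in $B_1$ and vanishes on $E_L$. If $x\in E_L$ and $u^{x,r_k}\to\ell_p$ in $L^2_\loc$ for some $r_k\to0$, then $w^{x,r_k}\to\ell_p$ locally uniformly.
\end{lemma}

\begin{proof}
Let $y\in B_1$, and let $\zeta$ attain the maximum defining $w(y)$. Since $w(y)\ge0$,
\begin{equation}\label{e:max}
2L|\zeta-y|\le u(\zeta).
\end{equation}
As $u(\zeta)<L$, this gives $\zeta\in B_{3/2}$. So for $|h|<1/2$ we have $w(y+h)\ge u(\zeta+h)-2L|\zeta-y|$, with equality at $h=0$. Averaging in $h$ shows that $w$ inherits the sub-mean value inequality from $u$.

Now let $x\in E_L$. Then \eqref{e:max} gives $2|\zeta-y|\le|\zeta-x|\le|\zeta-y|+|y-x|$, and hence
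\begin{equation}\label{e:near}
|\zeta-x|\le2|y-x| .
\end{equation}
Taking $y=x$, we find $w(x)=u(x)=0$.

Finally, suppose that $u^{x,r_k}\to\ell_p$. Then $|p|\le L$, because $x\in E_L$. Fix $R>0$. For large $k$ and each $z\in B_R$, \eqref{e:near} provides $z'\in B_{2R}$ such that
\begin{align*}
u^{x,r_k}(z)\le w^{x,r_k}(z)&=u^{x,r_k}(z')-2L|z'-z|\\
&\le\ell_p(z)+\sup_{B_{2R}}\,(u^{x,r_k}-\ell_p)^+ .
\end{align*}
The supremum tends to zero by Lemma~\ref{l:conv}. Thus $w^{x,r_k}\to\ell_p$ in $L^2(B_R)$. The convergence is uniform on $B_R$, since all these functions are $2L$-Lipschitz.
\end{proof}

\subsection{Proofs of the main theorems}\label{s:proofs}
Let $G_L$ be the set of points of $\str\cap E_L$ at which the conclusions of Proposition~\ref{p:shape}, and of Proposition~\ref{p:stress} for $w_L$, hold. A point of $B_1$ satisfying Proposition~\ref{p:shape}(1) lies in $E_L$ for large $L$. So the countably many sets $G_L$ cover $\cH^{n-1}$-almost all of $\str\cap B_1$, and it is enough to prove both theorems on one of them. Fix $L$, write $w=w_L$, and let $g$ be given by Proposition~\ref{p:stress}.

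\begin{proof}[Proof of Theorem~\ref{t:unique}]
Let $x\in G_L$. Along any subsequence as in Proposition~\ref{p:shape}(2), Lemma~\ref{l:supconv} gives $w^{x,r_k}\to\ell_p$, and so $p=g(x)$ by Proposition~\ref{p:stress}. The limits are therefore independent of the sequence: $g(x)\ne0$, and
\begin{equation}\label{e:full}
u^{x,r}\to\ell_{g(x)},\qquad v^{x,r}\to\ell_{-\lambda g(x)}\qquad\text{in }L^2_\loc\text{ as }r\to0 .
\end{equation}
By Lemma~\ref{l:conv}, the convergence is strong in $W^{1,2}_\loc$. This is the first assertion, with $a=|g(x)|$, $b=\lambda a$, and $\nu=g(x)/a$.

By \eqref{e:cacc}, $\int_{B_\delta}|\na u^{x,r}|^2|z|^{2-n}\le CL^2\delta^2$ for all $\delta\le1$ and $r\le1/2$. Together with strong convergence on $B_1\setminus B_\delta$, this gives
\[
\frac1{r^2}\int_{B_r(x)}\frac{|\na u|^2}{|y-x|^{n-2}}=\int_{B_1}\frac{|\na u^{x,r}|^2}{|z|^{n-2}}\ \longrightarrow\ \frac{a^2}2\int_{B_1}\frac{dz}{|z|^{n-2}}=\frac{n\omega_n}4\,a^2 .
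\]
Since $v$ also grows at most linearly at $x$, the same holds for $v$ and $b$. Hence $J_x(0^+)=c_*a^2b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rect}]
Let $x\in G_L$ and $\nu=g(x)/|g(x)|$. By \eqref{e:full} and Lemma~\ref{l:supconv},
\[
w(y)=\big(g(x)\cdot(y-x)\big)^++o(|y-x|)\qquad\text{as }y\to x.
\]
Since $w=0$ on $G_L$, it follows that $\nu\cdot(y-x)\le\frac14|y-x|$ for all $y\in G_L$ near $x$. Choose $e$ from a fixed countable dense subset of $\mathbb S^{n-1}$ with $|e-\nu|\le\frac14$. Then there is a ball $B\ni x$, with rational center and radius, such that
\begin{equation}\label{e:cone}
e\cdot(y-x)\le\tfrac12|y-x|\qquad\text{for all }y\in G_L\cap B .
\end{equation}
So $G_L$ is the union of the countably many sets $F_{e,B}=\{x\in G_L\cap B:\eqref{e:cone}\text{ holds}\}$. For $x,y\in F_{e,B}$ we may use \eqref{e:cone} in both orders to get $|e\cdot(y-x)|\le\frac12|y-x|$. Thus $F_{e,B}$ is the graph of a Lipschitz function on a subset of $e^\perp$. Extending this function to all of $e^\perp$ completes the proof.
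\end{proof}

\section{Quantitative Estimates}

This section proves Theorem~\ref{t:est} and relies only on Section~\ref{s:basics}. The point is that a ball on which $J$ is large carries a definite amount of the measures $\Delta u$ and $\Delta v$.

\begin{lemma}\label{l:product}
If $u,v$ are admissible in $B_8$ and $\overline B_{4r}(x)\subset B_8$, then
\[
J_x(r)^{1/2}\le C\,\frac{\Delta u(B_{4r}(x))}{r^{n-1}}\cdot\frac{\Delta v(B_{4r}(x))}{r^{n-1}} .
\]
\end{lemma}

\begin{proof}
After translating and rescaling, $x=0$ and $r=1$. Let $h_u\ge u$ and $h_v\ge v$ be the harmonic functions in $B_4$ with the boundary values of $u$ and $v$. We may assume that both are positive, since otherwise $J_0(1)=0$. The function $h_v-v$ is the Green potential of $\Delta v$ in $B_4$, so
\[
\int_{B_4}(h_v-v)=\int_{B_4}\frac{16-|y|^2}{2n}\,d(\Delta v)\le C\,\Delta v(B_4).
\]
Because $uv=0$, we have $u\,h_v=u\,(h_v-v)\le h_u\,(h_v-v)$. Divide by $h_v$, integrate over $B_3$, and apply Harnack's inequality. This gives the first of the estimates
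\[
\int_{B_3}u\le C\,\frac{h_u(0)}{h_v(0)}\,\Delta v(B_4),\qquad \int_{B_3}v\le C\,\frac{h_v(0)}{h_u(0)}\,\Delta u(B_4),
\]
and the second follows by symmetry. Multiply them and use \eqref{e:JL1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}]
Let $\{x_1,\dots,x_N\}$ be a maximal subset of $\str_{\e,r}\cap B_2$ with mutual distances at least $r$. The balls $B_r(x_i)$ cover $\str_{\e,r}\cap B_2$. If $r>1/4$, then $N\le C$. If $r\le1/4$, the balls $B_{4r}(x_i)$ lie in $B_3$ and have overlap at most $C$. Lemma~\ref{l:product} and the Cauchy-Schwarz inequality then give
\[
N\e^{1/4}r^{n-1}\le C\sum_{i=1}^N\big(\Delta u(B_{4r}(x_i))\,\Delta v(B_{4r}(x_i))\big)^{1/2}\le C\big(\Delta u(B_3)\,\Delta v(B_3)\big)^{1/2}.
\]
Testing with a cutoff function shows that $\Delta u(B_3)\le C\|\na u\|_{L^2(B_4)}$, and likewise for $v$. So the right side is at most $CJ_0(4)^{1/4}$, which proves the bound on $N$.

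The balls $B_{2r}(x_i)$ cover $B_r(\str_{\e,r})\cap B_1$, and this gives the volume estimate. Since $\str_\e\cap B_1\subset\str_{\e,r}$ for every $r\in(0,1]$ by the monotonicity of $J$, letting $r\to0$ gives the Hausdorff measure estimate.
\end{proof}

\end{document}
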